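# The Secure Communication Game with a Jammer Relay: Exact Values for All Channel Gains and Arbitrary Codebooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian wire-tap channel is considered in which a jammer relay, unable to hear the source, works for the eavesdropper. Yuksel, Liu and Erkip posed this problem as a zero-sum game between two full-power Gaussian codebooks and solved it for some configurations of the channel gains. Here their game is first solved for all gains: one formula gives the value, and optimal mixed strategies are found explicitly. The Gaussian and full-power assumptions are then removed. Each player may use any distribution on blocks that meets its power constraint, and the payoff is the secrecy rate obtained by coding across blocks. The value of this unrestricted game is also found in closed form for all gains. It is attained by a layered code at the jammer relay and by randomized signal and artificial noise powers at the source. In the example of Yuksel, Liu and Erkip, the equilibrium secrecy rate rises from 0.092 to 0.449 bits per channel use, and the latter rate cannot be improved.

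## I. Introduction

A wireless link can be overheard, and it can be jammed. An adversary that does both faces a tradeoff, since the interference aimed at the destination also reaches its own receiver.

The wire-tap channel was introduced in [3]. Its secrecy capacity was found for general discrete memoryless channels in [4] and for Gaussian channels in [5]. A friendly interferer can raise secrecy rates by sending dummy codewords or noise [6], [7]. For hostile interferers, [8] studies a game between a few fixed modes of operation, and [9] gives a multi-letter formula for arbitrarily varying wire-tap channels.

The closest work is that of Yuksel, Liu and Erkip [1], [2]. In their first problem the source and a jammer relay use Gaussian codebooks at full power and choose only their rates. Theorem 1 of [1] treats one configuration of the gains, called Case A. It expresses the value through a sequence of functions, the first two of which are computed in [2]. Several other configurations are handled only by discretization, and general strategies are left aside.

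In this paper we study two games. Game 1 is the rate game of [1], which we solve for all gains. In Game 2 both players are free to choose any signal distribution, and we again find the value for all gains. The classical Gaussian saddle point [10] does not settle Game 2, because the jammer relay wants its signal to be hard to remove at one receiver and easy to remove at the other. Moreover, a source that knows the jamming codebook could try to align its own code with it. We construct a jamming code against which alignment gains nothing.

For Game 1 we use equalizing strategies, as do [1] and [11]. For Game 2 we use the single crossing property [12], in its Fisher information form, and the superposition codes whose extremal role was shown in [13]. The converse also borrows the idea of partitioning a code to make it information stable [14], and the Fourier argument for the expansion of random Cayley graphs [15].

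Section II gives the model. Sections III and IV solve the two games, Section V contains numerical results, and Section VI concludes.

## II. General System Model

Over a block of $n$ channel uses the source sends $X\in\mathbb C^n$ and the jammer relay sends an independent $J\in\mathbb C^n$. The destination and the eavesdropper observe
$$Y_D=g_{SD}X+g_{RD}J+Z_D,\qquad Y_E=g_{SE}X+g_{RE}J+Z_E .$$
The noises are $\mathcal{CN}(0,I)$, and $Z$ always denotes such a vector, independent of the signals. Both transmit powers are normalized to one. The gains are nonzero, and the gains and codebooks are known to all nodes. We write
$$P=|g_{SD}|^2,\quad Q=|g_{RD}|^2,\quad p=|g_{SE}|^2,\quad q=|g_{RE}|^2 .$$
Logarithms are natural, except in Section V. The corner points of [1] are
$$\begin{aligned}
(\Delta_S,\Delta_R)&=\Big(\log(1+P),\ \log\big(1+\tfrac{Q}{1+P}\big)\Big),&
(\Omega_S,\Omega_R)&=\Big(\log\big(1+\tfrac{P}{1+Q}\big),\ \log(1+Q)\Big),\\
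(\delta_S,\delta_R)&=\Big(\log(1+p),\ \log\big(1+\tfrac{q}{1+p}\big)\Big),&
(\omega_S,\omega_R)&=\Big(\log\big(1+\tfrac{p}{1+q}\big),\ \log(1+q)\Big).
\end{aligned}$$
The difference between the two sum capacities is
$$b=\log\frac{1+P+Q}{1+p+q}.$$

## III. Game 1: Gaussian Codebooks

### A. Game Theoretic Formulation

The source picks a rate $\xi\ge0$ and the jammer relay picks a rate $\eta\ge0$. The largest source rates that the two receivers can decode are
$$\begin{aligned}
r_D(\eta)&=\max\{\Omega_S,\min\{\Delta_S,\log(1+P+Q)-\eta\}\},\\
r_E(\eta)&=\max\{\omega_S,\min\{\delta_S,\log(1+p+q)-\eta\}\}.
\end{aligned}$$
Thus $r_D$ has slope $-1$ on $[\Delta_R,\Omega_R]$, $r_E$ has slope $-1$ on $[\delta_R,\omega_R]$, and both are constant elsewhere. The payoff of [1], which the source maximizes, is
$$R_s(\xi,\eta)=(\xi-r_E(\eta))^+\,\mathbf 1\{\xi\le r_D(\eta)\}.\tag{1}$$
Define
$$\eta_-=\max\{\Delta_R,\delta_R\},\qquad \eta_+=\min\{\Omega_R,\omega_R\},\qquad L=(\eta_+-\eta_-)^+,$$
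$$c_0=(\Omega_S-\delta_S)^+,\qquad c_1=\Omega_S-r_E(\Omega_R),\qquad c_2=r_D(\delta_R)-\delta_S .$$

### B. Solution to the Game

The solution is built from the function
$$U(t)=\sum_{0\le j\le t}\frac{(-1)^j(t-j)^j}{j!}\,e^{t-j},$$
which vanishes for $t<0$. For $0<c\le b$ let
$$\varphi_c(t)=\frac{U(t/b)-U((t-c)/b)}{bc}.$$

**Lemma 1.** *The function $\varphi_c$ is nonnegative. For $t\ge0$ and $c'>0$,*
$$\int_0^t(c'-t+s)^+\varphi_c(s)\,ds=c'\int_0^t\varphi_c(s)\,ds-\frac1{bc}\int_0^c\!\!\int_0^{c'}U\Big(\frac{t-s-s'}b\Big)ds'\,ds,\tag{2}$$
$$\frac{(c-t)^+}{c}+\int_0^t(b-t+s)^+\varphi_c(s)\,ds=1.\tag{3}$$

*Proof.* The function $U$ is continuous on $[0,\infty)$ with $U(0)=1$, and $U'(t)=U(t)-U(t-1)$ off the integers. Hence
$$\int_{t-1}^tU(s)\,ds=U(t)-\mathbf 1\{t\ge0\}.\tag{4}$$
This is the renewal equation of the uniform distribution on $[0,1]$. So $U$ is the classical renewal function of that distribution, and it is nondecreasing. This gives $\varphi_c\ge0$.

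Put $G(t)=\int_{-\infty}^t\varphi_c=\frac1{bc}\int_0^cU((t-s)/b)\,ds$. Integration by parts turns the left side of (2) into $c'G(t)-\int_0^{c'}G(t-s')\,ds'$, which proves (2). For $c'=b$, (4) shows that the subtracted term is $bG(t)-\min\{t,c\}/c$. This proves (3). ∎

**Theorem 1.** *If $\min\{c_1,c_2\}\le0$, Game 1 has value $R_1^*=0$. Otherwise its value is*
$$R_1^*=\frac{c_1c_2}{c_1+c_2-c_0+\Lambda},\qquad \Lambda=\frac1b\int_0^{c_1}\!\!\int_0^{c_2}U\Big(\frac{L-s-s'}{b}\Big)ds'\,ds,\tag{5}$$
*with $\Lambda=0$ when $L=0$, and the following strategies form a Nash equilibrium.*

- *The source puts mass $R_1^*/c_1$ on $\Omega_S$, density $R_1^*\varphi_{c_1}(s)$ on $\xi=r_D(\eta_+)+s$ for $0<s<L$, and the remaining mass on $r_D(\delta_R)$.*
- *The jammer relay puts mass $R_1^*/c_2$ on $\delta_R$, density $R_1^*\varphi_{c_2}(s)$ on $\eta=\eta_-+s$ for $0<s<L$, and the remaining mass on $\Omega_R$.*

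*Proof.* See Appendix A. ∎

The integral in (5) reduces to finite sums. Indeed, by (4), the second primitive of $U$ is $\sum_{0\le j\le t}[(j+1)(U(t-j)-1)-(t-j)]$.

### C. Special Cases

Suppose $\Delta_R\le\delta_R<\Omega_R\le\omega_R$ and $b>0$. Then $c_1=c_2=b$ and $c_0=(b-L)^+$. The value and the source's cumulative distribution function become
$$R_1^*=\frac{b}{U(L/b)},\qquad F_\xi(\xi)=\frac{U((\xi-\Omega_S)/b)}{U(L/b)},\quad \Omega_S\le\xi\le\Omega_S+L.\tag{6}$$
For $b\le L$ this is Case A of [1], where $b=L(1-a)$. All the functions $g_k(a)$ of [1, Theorem 1] are therefore pieces of $1/U(1/(1-a))$.

For $b>L$ it is Case D, and (6) gives $be^{-L/b}$. This corrects the expression $L/e+\Omega_S-\delta_S$ in [1, Sec. III-D], which is strictly larger. The cases that [1] treats by discretization are all covered by (5).

## IV. Game 2: Arbitrary Strategies

### A. Game Theoretic Formulation

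The jammer relay now chooses any distribution of $J$ with $\|J\|^2\le n$. The source chooses any distribution of a pair $(V,X)$ with $\|X\|^2\le n$, where $V$ carries the information and takes values in a standard Borel space. The payoff is
$$R_n=\frac1n\big[I(V;Y_D)-I(V;Y_E)\big].\tag{7}$$
These strategies include non-Gaussian, lattice and layered codes, reduced power and artificial noise. The payoff is the rate of a wire-tap code extending over many blocks, which is also the means by which [1, Sec. III-C] attains its equilibrium. Unlike (1), it does not require each block to be decodable on its own.

Our first step associates a scalar function with every signal.

**Lemma 2.** *Let $E\|X\|^2\le n$, and for $z>0$ set $F(z)=\frac1nh(X+\sqrt zZ)$ and $F_V(z)=\frac1nh(X+\sqrt zZ\mid V)$. Then*
$$F'(z)=\frac1{z+u(z)},\qquad F_V'(z)=\frac1{z+u_V(z)},$$
*where $u$ and $u_V$ are nondecreasing and $0\le u_V\le u\le1$. Moreover, for all $z,z'>0$,*
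$$F(z')\le F(z)+\log\frac{z'+u(z)}{z+u(z)},\tag{8}$$
*and the same holds for $F_V$ and $u_V$.*

*Proof.* By de Bruijn's identity, $4nF'$ and $4nF_V'$ are the Fisher information of $X+\sqrt zZ$ and its conditional Fisher information given $V$. The Cramér–Rao bound and the convexity of Fisher information give $1/(z+1)\le F'\le F_V'\le1/z$.

Stam's inequality [16], averaged over $V$, gives $F_V'(z+t)\le a^2F_V'(z)+(1-a)^2/t$ for $t>0$ and $0\le a\le1$. The best $a$ yields $1/F_V'(z+t)\ge1/F_V'(z)+t$. Thus $u_V$ is nondecreasing, and so is $u$, by taking $V$ constant. Integrating $F'$ from $z$ to $z'$ and using this monotonicity proves (8). ∎

We call a nondecreasing function $w:(0,\infty)\to[0,1]$ a *profile*. Lemma 2, applied to $J$, assigns a profile to each strategy of the jammer relay. Define the oriented integral
$$f_w(u)=\int_{(1+pu)/q}^{(1+Pu)/Q}\frac{dz}{z+w(z)},\qquad 0\le u\le1 .$$

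For $0\le u_1\le u_2\le1$, let $V\sim\mathcal{CN}(0,(u_2-u_1)I)$ and let $X$ be $V$ plus independent $\mathcal{CN}(0,u_1I)$ noise. Each of the four entropies in (7) is then, up to scaling, the entropy of $J$ in Gaussian noise. Against any $J$ with profile $w$ we therefore have
$$R_n=f_w(u_2)-f_w(u_1).\tag{9}$$
In the *reduced game*, the source chooses $(u_1,u_2)$, the jammer relay chooses $w$, and the payoff is (9).

### B. Solution to the Game

When $q>Q$ and $P>p$, define
$$\kappa=\frac{Pq}{pQ},\qquad \rho=\frac{p(q-Q)}{q(P-p)},\qquad A=1+\frac{Pq-pQ}{q-Q},\qquad B=1+\frac{Pq-pQ}{P-p}.$$
Write $A=\theta\kappa^k$ with an integer $k\ge0$ and $1\le\theta<\kappa$, and put
$$\Sigma=\log\frac{B+\rho\theta\kappa^{k+1}}{B+\rho\kappa^{k+1}}-\log\frac{1+\rho\theta}{1+\rho}.$$
For arbitrary gains let
$$R_2^*=\begin{cases}(\Omega_S-\omega_S)^+,& q\le Q,\\[2pt] 0,& q>Q,\ P\le p,\\[2pt] \max\Big\{0,\ b,\ \dfrac{\Sigma}{k+1}\Big\},& q>Q,\ P>p.\end{cases}\tag{10}$$

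**Lemma 3.** *In the reduced game, the source has a finitely supported mixed strategy with expected payoff at least $R_2^*$ against every profile. There is also a step profile, with finitely many jumps and vanishing near zero, against which every pair $u_1\le u_2$ earns at most $R_2^*$.*

*Proof.* The source can always earn zero by taking $u_1=u_2$.

*The first two cases of (10).* If $w$ equals a constant $\beta$ for $z\ge\min\{1/Q,1/q\}$, then $f_w$ is monotone. The largest payoff is then $\chi(\beta)^+$, where
$$\chi(\beta)=\log\frac{1+S_D}{1+S_E},\qquad S_D=\frac P{1+Q\beta},\quad S_E=\frac p{1+q\beta}.$$
Taking $\beta=1$ and $\beta=0$ gives the required profiles.

For the lower bound, let $q\le Q$ and $\Omega_S>\omega_S$. For any profile,
$$f_w(1)-f_w(0)=\int\frac{\mathbf 1_{[1/Q,(1+P)/Q]}(z)-\mathbf 1_{[1/q,(1+p)/q]}(z)}{z+w(z)}\,dz .$$
The numerator is nonnegative to the left of $(1+P)/Q$ and nonpositive to its right. The integral is thus at least $\chi(\beta)$ with $\beta=w((1+P)/Q)$. The ratio $S_D/S_E$ is nonincreasing in $\beta$ and exceeds one at $\beta=1$. Hence on $[0,1]$
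$$\chi'(\beta)=\frac q{1+q\beta}\frac{S_E}{1+S_E}-\frac Q{1+Q\beta}\frac{S_D}{1+S_D}\le0,$$
and the pair $(0,1)$ earns at least $\chi(1)=\Omega_S-\omega_S$.

*The third case: change of variables.* Put $z_0=1/(B-1)$ and $x=1+(A-1)u\in[1,A]$. Then
$$\frac{1+pu}q=z_0(1+\rho x),\qquad \frac{1+Pu}Q=z_0(1+\rho\kappa x).$$
A profile corresponds to the nondecreasing function $m(y)=1+w(z_0(1+\rho y))/z_0$, with values in $[1,B]$. The function $f_w$ becomes
$$f(x)=\nu[x,\kappa x],\qquad \nu(dy)=\frac{\rho\,dy}{m(y)+\rho y}.$$
Two facts follow. First, $f(x_2)-f(x_1)=\nu[\kappa x_1,\kappa x_2]-\nu[x_1,x_2]$. Second, $f'(x)$ has the sign of $\kappa m(x)-m(\kappa x)$ almost everywhere.

*The source.* The pair $(x_1,x_2)=(1,A)$ earns
$$\nu[A,\kappa A]-\nu[1,\kappa]\ge\log\frac{B+\rho\kappa A}{B+\rho A}-\log\frac{1+\rho\kappa}{1+\rho}=b.\tag{11}$$
Equality holds if $m=1$ on $[1,\kappa)$ and $m=B$ on $[A,\kappa A)$. The payoffs of the $k+1$ pairs $(\kappa^i,\theta\kappa^i)$, $0\le i\le k$, telescope. Their sum is
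$$\nu[\kappa^{k+1},\theta\kappa^{k+1}]-\nu[1,\theta]\ge\Sigma .$$
A uniform choice among these pairs therefore earns at least $\Sigma/(k+1)$.

*The jammer relay.* We always take $m(y)=1$ for $y<1$.

Suppose first that $B\le\kappa^k$ or $B\ge\kappa^{k+1}$. Take $m=\min\{\kappa^i,B\}$ on $[\kappa^i,\kappa^{i+1})$ for all $i\ge0$. Then $m(\kappa x)\le\kappa m(x)$, so $f$ is nondecreasing. If $B\le\kappa^k$, equality holds in (11), and the largest payoff is $b$. If $B\ge\kappa^{k+1}$, then $f$ is constant on $[1,A]$.

Now suppose that $\kappa^k<B<\kappa^{k+1}$. The functions
$$\lambda_1(s)=\log\frac{1+\rho\theta s}{1+\rho s},\qquad \lambda_2(t)=\log\frac{1+\rho\kappa t}{1+\rho\theta t}$$
are continuous and nondecreasing. Choose $1=s_0\le\dots\le s_{k+1}=\kappa^{k+1}/B$ so that the numbers $\lambda_1(s_i)$ are equally spaced. Their spacing is $\Sigma/(k+1)$. Put $t_0=1$. If $k\ge1$, choose $t_0\ge\dots\ge t_k=\kappa^k/B$ so that the numbers $\lambda_2(t_i)$ are equally spaced. For $0\le i\le k$ set
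$$m=\kappa^i/s_i\ \text{ on }[\kappa^i,\theta\kappa^i),\qquad m=\kappa^i/t_i\ \text{ on }[\theta\kappa^i,\kappa^{i+1}),$$
and set $m=B$ from $\kappa^{k+1}$ on. This function is nondecreasing, because $t_i\le1\le s_i$ and $s_{i+1}\le\kappa^{k+1}/B\le\kappa t_i$.

On each of the $k+1$ intervals $[\kappa^i,\theta\kappa^i]$, the function $f$ rises monotonically by $\lambda_1(s_{i+1})-\lambda_1(s_i)=\Sigma/(k+1)$. On each of the $k$ intervals between them, it falls monotonically by the common amount $\lambda_2(t_i)-\lambda_2(t_{i+1})$.

A best pair therefore runs from the start of one rising interval to the end of the same or a later one. Its payoff is affine in the number of rising intervals spanned, so it is largest when that number is $1$ or $k+1$. The first choice gives $\Sigma/(k+1)$. For $k\ge1$ the second gives $b$, since equality holds in (11). ∎

The main result is that neither player gains from any strategy outside the reduced game.

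**Theorem 2.** *For all channel gains,*
$$\lim_{n\to\infty}\ \sup_{(V,X)}\ \inf_J R_n=\lim_{n\to\infty}\ \inf_J\ \sup_{(V,X)}R_n=R_2^* .$$

*Proof.* See Appendix B. ∎

### C. Note on the Achievability of the Solution

Let the jammer relay draw its blocks independently from a distribution known to all nodes, as in [1]. The blocks then form a memoryless wire-tap channel, whose secrecy capacity per channel use is $\sup_{(V,X)}R_n$ by the formula of [4]. So $R_2^*$ is, for long blocks, the secrecy capacity under the worst jammer relay.

The source's optimal input distribution does not depend on the jamming distribution. As in [1], the outer code does. The jamming code is fixed and public, and the upper bound holds for source codes designed with knowledge of it. Since each bound holds against every opposing strategy, further mixing helps neither player.

In the setting of (6), formula (10) gives
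$$R_2^*\ge b=U(L/b)\,R_1^* .$$
In Case A the secrecy rate of [1, Theorem 1] is thus exceeded by a factor of at least $U(1)=e$, even against an unrestricted jammer relay. The factor is unbounded as $b/L\to0$.

## V. Numerical Results

The table evaluates (5) and (10) in bits per channel use.

| $(P,Q,p,q)$ | $R_1^*$ | $R_2^*$ | Active term in (10) |
|---|---|---|---|
| $(10,\ 5/2,\ 40/9,\ 40/9)$ | 0.092 | 0.449 | $b$ |
| $(15,3,3,3)$ | 0.629 | 1.441 | $\Omega_S-\omega_S$ |
| $(15,7,3,4)$ | 0.420 | 0.845 | $\Omega_S-\omega_S$ |
| $(4,2,2,4)$ | 0 | 0.082 | $\Sigma/2$ |

The first row is the example of [1], and (6) reproduces the value reported there. In Game 2 it has $\kappa=4$, $k=2$ and $B=7$. The jamming code of Appendix B then has two layers of equal power, with rates $\log(9/4)$ and $\log(21/16)$.

In the last row Game 1 allows no secrecy. In Game 2 the source tosses a fair coin. It either sends information with power $1/8$, or sends information and artificial noise with power $1/2$ each. This guarantees $\frac12\log(28/25)$ against every jammer relay.

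## VI. Conclusion

Two secrecy games with a jammer relay that does not hear the source were solved for all channel gains. The value of the Gaussian rate game is governed by the renewal function of the uniform distribution. With arbitrary strategies and coding across blocks, the value is (10). Gaussian noise is then an optimal jamming signal when $q\le Q$, and a code with finitely many layers is optimal in general.

We have not solved the game with arbitrary codebooks in which every block must be decoded separately. Our converse also does not cover a source that saves power in some blocks to exceed its limit in others. These variants, and the jammer relay that hears the source, are left for future work.

## Appendix A: Proof of Theorem 1

The rates $\eta=\Omega_R$ and $\eta=\delta_R$ hold the payoff to $c_1^+$ and $c_2^+$, respectively. This proves the first claim, so assume $c_1,c_2>0$.

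We always have $r_E(\eta_+)=r_E(\Omega_R)$ and $r_D(\eta_-)=r_D(\delta_R)$. If $L>0$, then $r_D$ and $r_E$ both have slope $-1$ on $[\eta_-,\eta_+]$ and differ there by $b$. The bounds $r_D\ge\Omega_S$ and $r_E\le\delta_S$ then give $c_1,c_2\le b$ and
$$c_0\le(c_1-L)^+,\qquad c_0\le(c_2-L)^+.\tag{12}$$
If $L=0$, (12) still holds, and all the integrals below are omitted.

Define $m_1$ and $m_2$ by
$$\frac{c_0}{c_1}+\int_0^L(c_2-L+s)^+\varphi_{c_1}(s)\,ds+c_2m_2=1,\tag{13}$$
$$\frac{c_0}{c_2}+\int_0^L(c_1-L+s)^+\varphi_{c_2}(s)\,ds+c_1m_1=1.\tag{14}$$
Both are nonnegative, by (12) and by (3) at $t=L$. By (2),
$$\frac1{c_1}+\int_0^L\varphi_{c_1}+m_2=\frac{c_1+c_2-c_0+\Lambda}{c_1c_2}=\frac1{c_2}+\int_0^L\varphi_{c_2}+m_1 .$$
The two strategies are therefore probability distributions. Their remaining masses are $R_1^*m_2$ for the source and $R_1^*m_1$ for the jammer relay. Below, all expected payoffs are divided by $R_1^*$.

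Fix the source's strategy.

- If $\eta\ge\eta_+$, the mass at $\Omega_S$ alone earns at least $1$.
- If $\eta=\eta_+-t$ with $0<t<L$, the mass at $\Omega_S$ and the density together earn the left side of (3) with $c=c_1$, which is $1$.
- If $\eta\le\eta_-$, the destination decodes every rate in use, and $r_E(\eta)\le\delta_S$. The payoff is at least the left side of (13), which is $1$.

Now fix the jammer relay's strategy.

- If $\xi>r_D(\delta_R)$, the payoff is zero.
- If $\xi=r_D(\delta_R)-t>\Omega_S$ with $t\ge0$, the remaining mass at $\Omega_R$ contributes nothing. The payoff is $(c_2-t)^+/c_2+\int_0^{\min\{t,L\}}(b-t+s)^+\varphi_{c_2}(s)\,ds$, which is at most $1$ by (3).
- If $\xi\le\Omega_S$, the payoff is at most that of $\xi=\Omega_S$. This is the left side of (14), which is $1$.

Each strategy thus guarantees $R_1^*$. ∎

## Appendix B: Proof of Theorem 2

Since $\sup\inf\le\inf\sup$, it suffices to bound the former from below and the latter from above. All error terms are uniform in the opposing player's strategy.

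### 1. Truncation and the lower bound

Suppose $E\|X\|^2,E\|J\|^2\le2n$, and replace $X$ by $0$ on the event $\mathcal E=\{\|X\|^2>n\}$. Then
$$nR_n\ \text{changes by}\ O\big(1+E[\|X\|^2\mathbf 1_{\mathcal E}]\big).\tag{15}$$
To see this, condition each of the four entropies in (7) on $\mathbf 1_{\mathcal E}$, which changes it by at most $\log2$. Given $\mathcal E^c$, the entropies before and after truncation agree. Given $\mathcal E$, both lie between $h(Z)$ and $h(Z)+O(E[\|X\|^2+\|J\|^2\mid\mathcal E])$. Finally, $E[\|J\|^2\mathbf 1_{\mathcal E}]\le2n\Pr(\mathcal E)\le2E[\|X\|^2\mathbf 1_{\mathcal E}]$. The same argument applies to truncating $J$.

Take the mixed strategy of Lemma 3 and multiply all its powers by $1-\varepsilon$. As $|f_w'|\le P+p$, this costs $O(\varepsilon)$ in (9). Include the index of the chosen pair in $V$. This costs $O(1/n)$, because the index takes finitely many values. Then truncate $X$, which costs $O(1/n)$ by (15). Letting $n\to\infty$ and then $\varepsilon\to0$ gives
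$$\liminf_n\ \sup_{(V,X)}\ \inf_JR_n\ge R_2^*.$$

### 2. The jamming code

Let $w$ be the step profile of Lemma 3 multiplied by $1-\varepsilon$. Then
$$\max_{u_1\le u_2}[f_w(u_2)-f_w(u_1)]\le R_2^*+O(\varepsilon).\tag{16}$$
Let $w$ jump by $\sigma_j>0$ at $z_j$, where $z_1<\dots<z_K$. Put $w_0=0$, $w_j=\sigma_1+\dots+\sigma_j$ and
$$\eta_j=\log\frac{z_j+w_j}{z_j+w_{j-1}}.$$
For $\mathcal S\subseteq\{1,\dots,K\}$, to be thought of as the set of decoded layers, write $\eta_{\mathcal S}=\sum_{j\in\mathcal S}\eta_j$ and $\bar\sigma_{\mathcal S}=\sum_{j\notin\mathcal S}\sigma_j$. Define
$$\Phi(z)=\min_{\mathcal S}\,[\eta_{\mathcal S}+\log(z+\bar\sigma_{\mathcal S})].$$
Since $1/(z+y)$ decreases in $y$,
$$\eta_{\mathcal S}+\log\frac{z+\bar\sigma_{\mathcal S}}z\ \ge\ \sum_{j\in\mathcal S}\int_{w_{j-1}}^{w_j}\frac{dy}{z_j+y}+\sum_{j\notin\mathcal S}\int_{w_{j-1}}^{w_j}\frac{dy}{z+y}.$$
The right side is smallest for $\mathcal S=\{j:z_j>z\}$, and equality holds for that set. So $\Phi'(z)=1/(z+w(z))$ off the jumps, and
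$$f_w(u)=\Phi\Big(\frac{1+Pu}Q\Big)-\Phi\Big(\frac{1+pu}q\Big).\tag{17}$$

For large $n$ and each $j$, draw $N_j=\lceil e^{n\eta_j}\rceil$ words independently from $\mathcal{CN}(0,(\sigma_j-1/n)I)$. Given these codebooks, let $J_j$ be a uniformly chosen word of codebook $j$ plus $\mathcal{CN}(0,I/n)$ noise, independently over $j$. Let $J=\sum_jJ_j$. Let $\mu_j$ be the signed measure obtained by subtracting $\mathcal{CN}(0,\sigma_jI)$ from the distribution of $J_j$.

We claim that the codebooks can be fixed so that
$$\sum_jE\|J_j\|^2\le2n,\qquad E\big[\|J\|^2\mathbf 1\{\|J\|^2>n\}\big]\le1,\qquad \sup_{\tau\in\mathbb R^{2n}}|\hat\mu_j(\tau)|\le2n^2e^{-n\eta_j/2}\ \text{ for all }j,\tag{18}$$
where the hat denotes the Fourier transform.

Averaged over the codebooks, $J$ is $\mathcal{CN}(0,w_KI)$ with $w_K<1$. By Markov's inequality, the first condition holds with probability at least $1/2$ and the second with probability $1-o(1)$.

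For the third, $\hat\mu_j(\tau)$ is $e^{-\|\tau\|^2/(4n)}$ times the deviation of the empirical characteristic function of codebook $j$ from its mean. For $\|\tau\|>n^2$ the Gaussian factor gives the bound. For a fixed $\tau$, Hoeffding's inequality shows that the deviation exceeds $n^2N_j^{-1/2}$ with probability at most $4e^{-n^4/4}$. The ball $\|\tau\|\le n^2$ has an $e^{-n^2}$-net of size $e^{O(n^3)}$, and under the first condition the deviation is $O(\sqrt n)$-Lipschitz. A union bound over the net proves the claim.

By (15) and (18), truncating $J$ changes $R_n$ by $O(1/n)$. We may therefore work with the untruncated $J$.

### 3. Output entropy for an arbitrary source signal

Let $(g,g')$ be the gains at either receiver. Let $X$ be independent of $J$ with $\|X\|^2\le n$, and put
$$Y=gX+g'J+Z,\qquad Y_{\mathcal S}=gX+\sqrt{1+|g'|^2\bar\sigma_{\mathcal S}}\;Z .$$
Let $\psi_{\mathcal S}$ be the density of $Y_{\mathcal S}$, and let $\imath_{\mathcal S}(x)=E[-\log\psi_{\mathcal S}(Y_{\mathcal S})\mid X=x]$.

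**Lemma 4.** *Uniformly over all distributions of $X$,*
$$h(Y)=E\min_{\mathcal S}\,[n\eta_{\mathcal S}+\imath_{\mathcal S}(X)]+o(n).\tag{19}$$
*In particular,*
$$h(Y)\le\min_{\mathcal S}\,[n\eta_{\mathcal S}+h(Y_{\mathcal S})]+o(n).\tag{20}$$

*Proof.* Inequality (20) follows from (19), because $E\,\imath_{\mathcal S}(X)=h(Y_{\mathcal S})$. We prove (19) in four steps.

*Partition.* The density $\psi_{\mathcal S}$ is a mixture of Gaussians with a fixed variance of at least one and with centers of norm at most $|g|\sqrt n$. Hence $\psi_{\mathcal S}\le1$, $0\le\imath_{\mathcal S}(x)=O(n)$, and
$$\|\nabla\log\psi_{\mathcal S}(y)\|\le2\,\big\|y-E[gX\mid Y_{\mathcal S}=y]\big\|\le2(\|y\|+|g|\sqrt n).$$
By the Gaussian Poincaré inequality, used as in [17], $\log\psi_{\mathcal S}(Y_{\mathcal S})$ has variance $O(n)$ given $X=x$.

Let $T=(\lfloor\imath_{\mathcal S}(X)\rfloor)_{\mathcal S}$ and $r=n^{3/4}$. The vector $T$ takes polynomially many values, so $h(Y)=h(Y\mid T)+O(\log n)$. Each $h(Y\mid T=t)$ lies in $[0,O(n)]$, so the values with $\Pr(T=t)<e^{-r}$ are negligible. Fix any other value $t$, and put
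$$M_{\mathcal S}=n\eta_{\mathcal S}+t_{\mathcal S},\qquad M=\min_{\mathcal S}M_{\mathcal S}=O(n).$$
It suffices to show that $h(Y\mid T=t)=M+o(n)$.

*Mixing bound.* The density $\psi^t_{\mathcal S}$ of $Y_{\mathcal S}$ given $T=t$ is at most $e^r\psi_{\mathcal S}$. The set
$$\mathcal B_{\mathcal S}=\{y:|\log\psi_{\mathcal S}(y)+t_{\mathcal S}|\le r\}$$
has volume at most $e^{t_{\mathcal S}+r}$. By Chebyshev's inequality, its $\psi^t_{\mathcal S}$-probability is $1-O(n^{-1/2})$. Also $\|\psi^t_{\mathcal S}\mathbf 1_{\mathcal B_{\mathcal S}}\|_2^2\le e^{2r-t_{\mathcal S}}$.

For a set $\mathcal A$ of layers, let $\mu_{\mathcal A}$ be the convolution of the images of the $\mu_j$, $j\in\mathcal A$, under multiplication by $g'$. For $\mathcal A=\emptyset$ it is the unit mass at zero. Its total variation is at most $2^K$, and (18) gives $|\hat\mu_{\mathcal A}|^2\le e^{r-n\eta_{\mathcal A}}$ for large $n$.

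Split $\psi^t_{\mathcal S}$ into its parts on and off $\mathcal B_{\mathcal S}$. Apply Plancherel's theorem and the Cauchy–Schwarz inequality to the first part, and the total variation bound to the second. For every measurable set $\mathcal D$ this gives
$$\Big|\int_{\mathcal D}\psi^t_{\mathcal S}*\mu_{\mathcal A}\Big|\le\Big(\operatorname{vol}(\mathcal D)\,e^{3r-t_{\mathcal S}-n\eta_{\mathcal A}}\Big)^{1/2}+O(n^{-1/2}).\tag{21}$$

*Lower bound.* Write the distribution of each $J_j$ as a Gaussian plus $\mu_j$ and expand the convolution. The density of $Y$ given $T=t$ is then $\sum_{\mathcal S}\psi^t_{\mathcal S}*\mu_{\mathcal S}$. The set where it exceeds $e^{4r-M}$ has volume at most $e^{M-4r}$, so by (21) this set has probability $o(1)$. The density is everywhere at most one. Therefore $h(Y\mid T=t)\ge M-o(n)$.

*Upper bound.* Let $\mathcal S_0$ minimize $M_{\mathcal S}-5r|\mathcal S|$. Then $M_{\mathcal S_0}\le M+5Kr$, and $M_{\mathcal S}\ge M_{\mathcal S_0}+5r$ whenever $\mathcal S\supsetneq\mathcal S_0$. Put $J'=\sum_{j\in\mathcal S_0}J_j$ and $Y'=Y-g'J'$. Given $T=t$, the density of $Y'$ is
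$$\sum_{\mathcal S\supseteq\mathcal S_0}\psi^t_{\mathcal S}*\mu_{\mathcal S\setminus\mathcal S_0}.$$
Integrate it over $\mathcal B_{\mathcal S_0}$. The term $\mathcal S=\mathcal S_0$ gives $1-o(1)$. By (21), every other term has absolute value at most $e^{(M_{\mathcal S_0}-M_{\mathcal S}+4r)/2}+o(1)=o(1)$.

So $Y'$ falls outside $\mathcal B_{\mathcal S_0}$ with conditional probability $\gamma=o(1)$, and its conditional second moment is $O(n)$. Condition on whether it does, and apply the uniform and Gaussian maximum entropy bounds. For a constant $C$,
$$h(Y'\mid T=t)\le\log2+(1-\gamma)(t_{\mathcal S_0}+r)+\gamma n\log(C/\gamma)\le t_{\mathcal S_0}+o(n).$$
Finally,
$$\begin{aligned}
h(Y\mid T=t)-h(Y'\mid T=t)&=I(J';Y\mid T=t)\le I(J';g'J'+Z)\\
&\le\sum_{j\in\mathcal S_0}\log N_j+n\log\big(1+K|g'|^2/n\big)=n\eta_{\mathcal S_0}+O(1).
\end{aligned}$$
Thus $h(Y\mid T=t)\le M+o(n)$. ∎

### 4. The upper bound

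Let $(V,X)$ be any source strategy, so that
$$nR_n=h(Y_D)-h(Y_E)+h(Y_E\mid V)-h(Y_D\mid V).$$
Let $\mathcal S_E(X)$ be the minimizer in (19) at the eavesdropper, for the distribution of $X$. Let $\mathcal S_D(V,X)$ be the minimizer at the destination, for the conditional distribution of $X$ given $V$. Ties are broken in a fixed order. The pair $W=(\mathcal S_D,\mathcal S_E)$ is a function of $(V,X)$ with at most $4^K$ values.

Conditioning on $W$ lowers $h(Y_D)$ and $h(Y_E\mid V)$ by $O(1)$. After conditioning, we bound them from above by (20), applied to the distributions of $X$ given $W$ and given $(V,W)$. In the second case we also use that an average of minima is at most the minimum of the averages.

We evaluate $h(Y_E)$ and $h(Y_D\mid V)$ by (19). Given a value of $W$, the means of $\imath_{\mathcal S_E}$ and $\imath_{\mathcal S_D}$ are cross-entropies. They are therefore at least the entropy of $Y_{\mathcal S_E}$ and the entropy of $Y_{\mathcal S_D}$ given $V$, both computed given that value of $W$.

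To combine these bounds, write
$$x_D(\mathcal S)=\frac{1+Q\bar\sigma_{\mathcal S}}P,\qquad x_E(\mathcal S)=\frac{1+q\bar\sigma_{\mathcal S}}p .$$
For each value of $W$, let $x_1=x_D(\mathcal S_D)$ and $x_2=x_E(\mathcal S_E)$. Let $F,F_V,u,u_V$ be the functions of Lemma 2 for the conditional distribution of $(V,X)$. The scaling terms $\log P$ and $\log p$ cancel, and we obtain $R_n\le E\,\Psi(W)+o(1)$, where
$$\begin{aligned}
\Psi={}&\min_{\mathcal S}\,[\eta_{\mathcal S}+F(x_D(\mathcal S))]-[\eta_{\mathcal S_E}+F(x_2)]\\
&+\min_{\mathcal S}\,[\eta_{\mathcal S}+F_V(x_E(\mathcal S))]-[\eta_{\mathcal S_D}+F_V(x_1)].
\end{aligned}\tag{22}$$

If $x_2\le x_1$, insert $\mathcal S_D$ in the first minimum and $\mathcal S_E$ in the second. Lemma 2 gives
$$\Psi\le\int_{x_2}^{x_1}\big(F'(z)-F_V'(z)\big)\,dz\le0 .$$

If $x_1<x_2$, put $u_1=u_V(x_1)$ and $u_2=u(x_2)$. Lemma 2 gives $0\le u_1\le u_2\le1$. For $l=D,E$ let
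$$\Phi_l(v)=\min_{\mathcal S}\,[\eta_{\mathcal S}+\log(v+x_l(\mathcal S))].$$
By (17), $\Phi_D-\Phi_E$ differs from $f_w$ by a constant. By (8) at $z=x_2$, the first line of (22) is at most
$$\Phi_D(u_2)-[\eta_{\mathcal S_E}+\log(u_2+x_2)]\le\Phi_D(u_2)-\Phi_E(u_2).$$
In the same way, (8) for $F_V$ at $z=x_1$ bounds the second line by $\Phi_E(u_1)-\Phi_D(u_1)$. Hence $\Psi\le f_w(u_2)-f_w(u_1)$.

In both cases (16) gives $\Psi\le R_2^*+O(\varepsilon)$. Letting $n\to\infty$ and then $\varepsilon\to0$ yields
$$\limsup_n\ \inf_J\ \sup_{(V,X)}R_n\le R_2^*,$$
which completes the proof. ∎
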